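# Realising ΓU₃(ℓ) as a Galois group over ℚ beyond the congruence modulo 168

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\Gamma U_3(\ell)$ be the group of semisimilitudes of a non-degenerate hermitian form on $\mathbb F_{\ell^2}^3$. To our knowledge, the best result on the inverse Galois problem for these groups is the following.

**Theorem (Chidambaram–Goodman [CG, Theorem 1.1]).** *If $\ell\not\equiv 1,25,121 \pmod{168}$, then $\Gamma U_3(\ell)$ is a Galois group over $\mathbb Q$.*

The excluded primes are those that split completely in $\mathbb Q(\sqrt{-1},\sqrt2,\sqrt3,\sqrt7)$. They have density $1/16$, and the smallest is $193$. Earlier realisations of the simple groups $PSU_3(\ell)$, by Malle [Ma] and Dieulefait–Vila [DV], also require congruence conditions on $\ell$.

We prove two unconditional improvements.

**Theorem A.** *$\Gamma U_3(\ell)$ is a Galois group over $\mathbb Q$ for every prime $\ell$ that does not split completely in*
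$$\mathbb Q(\sqrt{-1},\sqrt2,\sqrt3,\sqrt5,\sqrt7,\sqrt{11},\sqrt{13},\sqrt{17},\sqrt{19}).$$

The excluded density drops from $1/16$ to $1/512$. By the table of pseudosquares [LLS], every prime $\ell<53881$ is covered.

**Theorem B.** *Let $L/\mathbb Q$ be any finite Galois extension and let $\sigma\in\mathrm{Gal}(L/\mathbb Q)$. There is a set of primes $\ell$ of positive Dirichlet density, all with Frobenius class $\sigma$, for which $\Gamma U_3(\ell)$ is a Galois group over $\mathbb Q$.*

Thus no invertible residue class, to any modulus, is entirely excluded, and the remaining primes have upper Dirichlet density strictly less than $1/512$. We do not settle the problem for all $\ell$.

**Method.** For Theorem A we replace the abelian threefolds of [CG] by elliptic surfaces over $X_0(p)$, for $p=5,11,13,17,19$. The universal $p$-isogeny makes a piece of their cohomology a hermitian module of rank three over $\mathbb Z_\ell[\sqrt{-p}]$. Isogenies are used in a similar way to produce endomorphisms in [ALLL] and [GS]. We determine the images by middle convolution, as in [Ha], and by Serre's method, as in [DV, Zy, CG].

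For Theorem B we deform a self-dual form on $U(3)$ at an *inert* prime, using Hida's method. This prescribes a Frobenius element in the Hecke field. Automorphic forms have been applied to other inverse Galois problems, for instance in [KLS].

## 2. Group theory

By [CG], we need only consider primes satisfying
$$\ell\equiv1 \pmod{24},\qquad \ell\text{ is a square modulo }7. \tag{$*$}$$
We assume $(*)$ throughout. Then $\ell\ge193$, and $(\ell+1)/2$ is prime to $6$.

Put $k=\mathbb F_{\ell^2}$, with conjugation $\bar a=a^\ell$, and put $S=SU_3(\ell)$. Since $3\nmid\ell+1$, the group $S$ is simple and
$$GU_3(\ell)=S\times\mu_{\ell+1},\qquad \mathrm{Aut}(S)=S\rtimes C_2,\qquad \Gamma U_3(\ell)=(S\times k^\times)\rtimes C_2 .$$
Here $C_2$ acts by conjugation of $k$. Call a subgroup of $GU_3(\ell)$ *large* if it projects onto $S$.

**Lemma 1** ([BHR, Tables 8.5 and 8.6]). *Under $(*)$, every maximal subgroup of $S$ is one of the following:*

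1. *a reducible subgroup;*
2. *a torus normaliser, either the monomial group $C_{\ell+1}^2\rtimes S_3$ or $C_{\ell^2-\ell+1}\rtimes C_3$;*
3. *a conjugate of $SO_3(\ell)$.*

The other entries in those tables require $\ell\equiv2\pmod 3$ or $\ell\equiv 3,5,6\pmod 7$.

**Lemma 2.** *Let $M$ be a quadratic field and $c\in G_{\mathbb Q}\setminus G_M$. If $\rho:G_M\to GU_3(\ell)$ has large image and $\rho^c\cong\rho^\vee$, then $\Gamma U_3(\ell)$ is a Galois group over $\mathbb Q$.*

*Proof.* The field $K$ cut out by the projectivisation of $\rho$ is Galois over $\mathbb Q$, and $\mathrm{Gal}(K/M)=S$. If an element of $\mathrm{Gal}(K/\mathbb Q)\setminus S$ centralised $S$, then $\rho^\vee$ would be a twist of $\rho$. This is impossible, because the natural module of $S$ is not self-dual. Hence $\mathrm{Gal}(K/\mathbb Q)=\mathrm{Aut}(S)$.

Split embedding problems with abelian kernel over $\mathbb Q$ are properly solvable [FJ, §16.4]. So there is $K_1\supset M$ with $\mathrm{Gal}(K_1/\mathbb Q)=k^\times\rtimes C_2$ and $\mathrm{Gal}(K_1/M)=k^\times$. Since $S$ is perfect, $K\cap K_1=M$. Therefore $\mathrm{Gal}(KK_1/\mathbb Q)=(S\times k^\times)\rtimes C_2$. ∎

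## 3. Elliptic surfaces with multiplication by $\sqrt{-p}$

Let $\ell$ satisfy $(*)$ and the hypothesis of Theorem A. Then $\ell$ is inert in $M=\mathbb Q(s)$, $s=\sqrt{-p}$, for some $p\in\{5,11,13,17,19\}$. Fix such a $p$. Put $\mathcal O=\mathbb Z_\ell[s]$, so that $\mathcal O/\ell=k$.

### The base curve

Let $X=X_0(p)$, with Fricke involution $w$ and quotient map $\nu:X\to X/w\cong\mathbb P^1$. We write $z$ for the usual parameter at the cusp $\infty$. Define a weight two form $g$ and a coordinate $t=z^{-1}+\cdots$ on $X/w$, both over $\mathbb Q$, as follows.

* For $p=5,13$ the curve $X$ has genus $0$. Let $u=(\eta(z)/\eta(z^p))^{24/(p-1)}$ and $g=-z\,d\log u/dz$.
  * For $p=5$, put $t=u+22+125/u$. It vanishes at the two elliptic points.
  * For $p=13$, put $t=u+5+13/u$. The two elliptic points of order $3$ lie over $t=0$, and the two of order $2$ lie over $t=-1$.
* For $p=11,17,19$ the curve $X$ has genus $1$. Let $g$ be the newform.
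  * For $p=11$, let $t$ vanish at the rational fixed point of $w$, the CM point of discriminant $-11$.
  * For $p=17,19$, let $t$ vanish at the two elliptic points. They have order $2$ for $p=17$ and order $3$ for $p=19$.

In every case $g|w=-g$. In the upper half plane, $g$ vanishes only at elliptic points. Measured on $X$, its order is $1/2$ at points of order $2$ and $2/3$ at points of order $3$. Put
$$x=1/t,\qquad f_0=g\ \ (p=5,13),\qquad f_0=gt\ \ (p=11,17,19).$$

### The surface

For $f\in f_0\cdot\mathbb Q(x)^\times$, consider the elliptic curve over $\mathbb Q(X)$
$$\mathcal E:\quad Y^2=Z^3-\frac{E_4}{48f^2}Z+\frac{E_6}{864f^3},\qquad \omega=\frac{dZ}{2Y}.$$
Its invariants are $c_4=E_4/f^2$ and $c_6=-E_6/f^3$, and its discriminant is $\Delta/f^6$. At the cusp it is the twist of the Tate curve by $f$.

Take the quotient by the canonical subgroup of order $p$, with the differential that pulls back to $\omega$. Its invariants are
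$$p^4E_4(z^p)/f^2=s^4\,w^*c_4,\qquad -p^6E_6(z^p)/f^3=s^6\,w^*c_6 ,$$
where we used $f|w=-f$. So there is a $p$-isogeny $\phi:\mathcal E\to w^*\mathcal E$ over $M(X)$ with $\phi^*(w^*\omega)=-s\omega$. The action on differentials shows that
$$w^*\phi\circ\phi=[-p],\qquad \bar\phi=-\phi .$$

### The representation

Let $\mathcal F$ be the direct image to $X$ of the local system $H^1(\mathcal E_P,\mathbb Z_\ell)$ on the locus of good reduction. Put
$$\mathcal V=\nu_*\mathcal F,\qquad H=H^1(X_{\bar{\mathbb Q}},\mathcal F)=H^1(\mathbb P^1_{\bar{\mathbb Q}},\mathcal V).$$
Letting $s$ act as $\phi^*$ makes $\mathcal V$ a sheaf of $\mathcal O$-modules on $\mathbb P^1_M$. Generically, $\nu^*\mathcal V=\mathcal F\otimes\mathcal O$.

The geometric monodromy of $\mathcal F/\ell$ is $SL_2(\ell)$. Each local monodromy either has order dividing $12$ or is, up to sign, unipotent of width $1$ or $p$. Hence, as in [Ha], $H$ is free and Poincaré duality gives a perfect symmetric pairing $\langle\ ,\ \rangle$ on $H(1)$. The Euler characteristic formula gives
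$$\operatorname{rank}_{\mathbb Z_\ell}H=4\,\mathrm{genus}(X)-4+\#\{\text{multiplicative fibres}\}+2\,\#\{\text{additive fibres}\}. \tag{1}$$

Since $\deg\phi=p$, we have $\langle sv,sv'\rangle=p\langle v,v'\rangle$. Thus $\langle v,v'\rangle+s^{-1}\langle sv,v'\rangle$ is a perfect hermitian form, and $G_M$ preserves it. When (1) equals $6$, the module $H(1)/\ell$ therefore gives a representation
$$\rho:G_M\to GU_3(\ell).$$
Elements of $G_{\mathbb Q}\setminus G_M$ act semilinearly, because $\bar\phi=-\phi$. So $\rho^c\cong\bar\rho\cong\rho^\vee$.

By Lemma 2, Theorem A follows once we find $f$ for which $\rho$ has large image.

## 4. The cases $p=5$ and $p=11$

Take $f=f_0\cdot(x-\lambda)$, where $\lambda$ is a parameter. For general $\lambda$, the two cusps are multiplicative. The additive fibres lie at the two points over $\lambda$ and, when $p=5$, at the two elliptic points. So (1) equals $6$. The groups $H(1)/\ell$ form a local system on a dense open subset of the $\lambda$-line over $\mathbb Q$.

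Let $\mathcal V_0$ be the rank two sheaf attached to $f_0$. It is absolutely irreducible modulo $\ell$. Its local monodromies are:

* a transvection at $x=0$;
* a reflection, with eigenvalues $1,-1$, at each branch point of $\nu$, at least two of which are finite;
* when $p=5$, an element of order $4$ at $x=\infty$.

By [DR2, Theorem 1.1], the geometric monodromy of $H\otimes\mathbb Q$ in the variable $\lambda$ is the middle convolution $MC_{-1}(\mathcal V_0)$.

Let $A_1,\dots,A_r$ be the local monodromies at the finite points. The ranks of $A_i-1$ and of $A_1\cdots A_r+1$ do not drop modulo $\ell$. So the matrix construction of $MC_{-1}$ in [DR2, §2] commutes with reduction modulo $\ell$.

Over any field of odd characteristic, $MC_{-1}$ takes an irreducible tuple of rank two to an irreducible tuple. It also takes a reflection at a finite point to a transvection [DR1, Corollary 3.6 and Lemma 4.1]. An irreducible reduction does not depend on the lattice. Hence the geometric monodromy group of $H/\ell$ is irreducible and contains a transvection.

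The groups of types 2 and 3 in Lemma 1 contain no transvection, so this monodromy group is large. Hilbert's irreducibility theorem now gives $\lambda\in\mathbb Q$ for which $\rho$ has large image.

## 5. The cases $p=13,17,19$

Take $f=f_0$. The cusps are multiplicative, the elliptic points are additive, and there are no other bad fibres. So (1) equals $6$.

### 5.1. Explicit data

We use the following expansions.

| $p$ | $g$ | $t$ |
|---|---|---|
| 13 | $1+2z+6z^2+8z^3+\cdots$ | $z^{-1}+3+12z+28z^2+\cdots$ |
| 17 | $z-z^2-z^4-2z^5+\cdots$ | $z^{-1}+2+7z+14z^2+29z^3+\cdots$ |
| 19 | $z-2z^3-2z^4+3z^5-z^7+\cdots$ | $z^{-1}+3+6z+10z^2+21z^3+36z^4+\cdots$ |

For $p=17,19$, the function $t$ differs by a constant from $E/g$, where $E=1+\cdots$ is the Eisenstein series of weight two. The constant is fixed by the identities
$$\frac{E_4+E_4|w}{g^2}=\begin{cases}10\,(29t^2-34t-103-36/t)&p=17,\\ 2\,(181t^2-966t+901+224/t)&p=19,\end{cases}$$
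since the left side has poles only at cusps and elliptic points.

With $y=f^{-1}z\,d\log x/dz$, the curve $X$ is $y^2=R(x)$. Substituting the expansions gives:

| $p$ | $R(x)$ | disc $R$ | $f$ |
|---|---|---|---|
| 13 | $1-10x-27x^2$ | $2^4\cdot13$ | $1+2x+12x^2+86x^3+\cdots$ |
| 17 | $1-6x-27x^2-28x^3-16x^4$ | $-2^8\,17^4$ | $1+x+7x^2+37x^3+241x^4+\cdots$ |
| 19 | $1-12x+22x^2+8x^3-27x^4$ | $-2^8\,19^3$ | $1+3x+13x^2+71x^3+453x^4+3171x^5+\cdots$ |

### 5.2. Ramification

Put $\Sigma=\{2,p\}$ for $p=13,17$, and $\Sigma=\{2,3,19\}$ for $p=19$.

**Lemma 3.**

1. *$\rho$ is unramified outside $\Sigma\cup\{\ell\}$.*
2. *The tame inertia characters of $\rho$ at $\ell$ have the form $\theta_n^{\sum_{i<n} e_i\ell^i}$ with $|e_i|\le1$. Here $n$ is the level of the character and $\theta_n$ is a fundamental character.*
3. *$\rho$ is tamely ramified at $p$.*

*Proof.* Let $v\nmid 2p$ be a prime. Then $X$ has good reduction at $v$. Over $\mathbb Z_v((z))$ the series $f$ is a square, so $\mathcal E$ is the Tate curve there. Hence $\mathcal E$ has good reduction at the generic point of the special fibre of $X$.

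Let $D$ be the divisor of cusps and elliptic points. By the equations above, $D$ is étale over $\mathbb Z_v$ if $v\neq3$ or $p=17$. In those cases the local system extends over $(X\setminus D)_{\mathbb Z_v}$ by purity, and it is tame along $D$. Its cohomology is therefore unramified at $v$ and commutes with specialisation [Ka, 4.7.1].

Now let $p=13$ and $v=3$. Pull back along the cyclic cubic cover
$$u=\frac{r^3-4r^2+r+1}{r^2-r},$$
which has discriminant $(u^2+5u+13)^2$. It is totally ramified over the elliptic points of order $3$. The discriminant of $\mathcal E$ has valuation $-4$ at those points, so the pullback has good reduction there. The remaining bad divisor lies over $u=0,\infty$ and $u^2+6u+13=0$, and it is étale over $\mathbb Z_3$. The previous argument applies to the pullback, whose cohomology contains $H\otimes\mathbb Q$. This proves (1).

Over $\mathbb Z_\ell$ the bad fibres remain distinct and keep their Kodaira types. Resolving the minimal Weierstrass model therefore gives a smooth projective model of the elliptic surface $\mathcal S$. By the Leray spectral sequence, $H\otimes\mathbb Q$ is a subquotient of $H^2(\mathcal S)$. So $H(1)$ is crystalline with Hodge–Tate weights in $[-1,1]$, and (2) follows from [FL, Théorème 5.3].

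By [Oc], an inertia element at $p$ has rational alternating trace on the cohomology of any smooth proper variety. Apply this to $X$ and to $\mathcal S$. The odd cohomology of $\mathcal S$ comes from $X$. The complement of $H$ in $H^2(\mathcal S)$ is spanned by the zero section and the fibre components. So inertia at $p$ has rational traces on $H$.

Wild inertia acts through a finite $p$-group. An element of order $p$ with rational characteristic polynomial needs dimension at least $p-1>6$. This proves (3). ∎

### 5.3. Frobenius polynomials

Let $q=7$, or let $q=5$ and $p=19$. Then $q=\mathfrak q\bar{\mathfrak q}$ splits in $M$. Let $F$ be a geometric Frobenius at $\mathfrak q$, and write
$$P(T)=\det\nolimits_{\mathcal O}(T-F\mid H)=T^3-aT^2+bT-\delta .$$
Since $F/q$ is unitary,
$$\delta\bar\delta=q^6,\qquad q^2b=\bar a\delta. \tag{2}$$

The Hasse invariant of $(\mathcal E,\omega)$ modulo $\mathfrak q$ is $E_{q-1}/f^{(q-1)/2}$. It is $w$-invariant, because $\phi$ scales $\omega$ by an element of $\mathbb F_q^\times$. Its expansion is
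$$f^{-(q-1)/2}\equiv f^{1/2}\pmod{q,\ x^q}.$$

Its poles lie at the elliptic points and have order at most $\frac{q-1}2\operatorname{ord}f$. Take $q=7$. For $p=17$ and $p=19$ it is thus a polynomial in $x$, of degree at most $4$ and $5$ respectively. For $p=13$ it is a cubic divided by $1+x$. For $q=5$ it is a polynomial of degree at most $3$. So the expansions in §5.1 determine it.

Call it $A(x)$, after multiplying by $(1+x)^6$ when $p=13$. For $q=7$ we find:

| $p$ | $\mathfrak q$ | $A(x)$ |
|---|---|---|
| 13 | $(7,s-1)$ | $(1+x)^5(1+2x+3x^2+x^3)$ |
| 17 | $(7,s-2)$ | $1+4x+6x^2+5x^3+2x^4$ |
| 19 | $(7,s-4)$ | $1+5x+x^2+6x^3+x^5$ |

For $q=5$ and $p=19$ we find $A=(1-x)(1+x^2)$.

Let $Q=q^n$, and let $N$ be the norm from $\mathbb F_Q$ to $\mathbb F_q$. For $\xi\in\mathbb F_Q$, let $a_\xi$ be the $\mathcal O$-linear trace of $F^n$ on $\mathcal V_\xi$. The stalk at $x=\infty$ vanishes, so the trace formula reads
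$$\operatorname{tr}_{\mathcal O}(F^n\mid H)=-\sum_{\xi\in\mathbb F_Q}a_\xi. \tag{3}$$

**Lemma 4.** *We have $a_\xi\in\mathcal O_M$, and*
$$a_\xi\equiv N(A(\xi))\pmod{\mathfrak q},\qquad a_\xi\equiv N\big(A(\xi)R(\xi)^{(q-1)/2}\big)\pmod{\bar{\mathfrak q}}.$$
*Moreover $a_0=1$, and $a_\xi=0$ at additive points. Suppose that $\mathcal E$ has good reduction at a point $P$ over $\xi$.*

* *(a) If $R(\xi)$ is a nonzero square, then $a_\xi$ is the Frobenius trace of $\mathcal E_P$. In particular $a_\xi^2\le4Q$, and $a_\xi^2-4Q$ is a square modulo $p$.*
* *(b) If $R(\xi)$ is a nonsquare, then $a_\xi=ms$ with $m\in\mathbb Z$ and $pm^2\le4Q$.*
* *(c) If $R(\xi)=0$, then $a_\xi\bar a_\xi=Q$.*

*Proof.* The cusp $\infty$ is split multiplicative, so $a_0=1$. The only additive point with $\xi\neq\infty$ is $\xi=-1$ for $p=13$, and $A(-1)=0$.

Let $s_0\in\mathbb F_q$ be the class of $s$ modulo $\mathfrak q$. Recall that the $Q$-Verschiebung acts on differentials by $N(A(\xi))$.

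(a) Here $\mathcal V_\xi=H^1(\mathcal E_P)\otimes\mathcal O$, and $\mathcal E_P$ has a rational $p$-isogeny. The congruences are the usual property of the Hasse invariant.

(b) Frobenius $\mathrm{Fr}$ maps $\mathcal E_P$ to $\mathcal E_{wP}$. So $\alpha=\phi\circ\mathrm{Fr}$ is an endomorphism of $\mathcal E_P$ of degree $pQ$, and $sa_\xi=\operatorname{tr}\alpha$. From $\alpha^2=-p\,\mathrm{Fr}^2$ we get $p\mid\operatorname{tr}\alpha$. Also $(\operatorname{tr}\alpha)^2\le4pQ$.

On differentials, $\alpha$ acts by $0$. The dual of $\phi$ is $-\phi$, so the dual of $\alpha$ acts by $s_0N(A(\xi))$. Thus $\operatorname{tr}\alpha\equiv s_0N(A(\xi))\pmod q$. Dividing by $s$ gives both congruences.

(c) Now $\phi$ is an endomorphism of $\mathcal E_P$ commuting with $\mathrm{Fr}$. So $\mathrm{Fr}=a_\xi$ in $\mathbb Q(\phi)=M$. Since $\phi$ acts on $\omega$ by $-s_0$ and $\mathrm{Fr}$ acts by $0$, we have $a_\xi\in\bar{\mathfrak q}$. Finally, $a_\xi+\bar a_\xi\equiv N(A(\xi))\pmod q$. ∎

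**Proposition 5.** *For $q=7$ we have the following values, where $\varpi=(3+s)/2$.*

| $p$ | $a$ | $b$ | $\delta$ | $a\bar a$ |
|---|---|---|---|---|
| 13 | $4+2s$ | $-50+8s$ | $-49(6+s)$ | $68$ |
| 17 | $2-s$ | $31+2s$ | $7(32-9s)$ | $21$ |
| 19 | $(11-s)/2$ | $-(37+17s)/2$ | $7\varpi^4$ | $35$ |

*For $q=5$ and $p=19$ we have $a\bar a=5$.*

*Proof.* For $q=7$ and $\xi=1,\dots,6$, Lemma 4 gives:

| $p$ | $A(\xi)$ | $R(\xi)$ | $a_\xi$ |
|---|---|---|---|
| 13 | $0,6,3,6,6,0$ | $6,6,1,5,4,5$ | $0,\ -s,\ -4,\ -s,\ -1,\ 0$ |
| 17 | $4,0,0,0,2,0$ | $1,3,5,6,6,6$ | $-3,\ 0,\ 0,\ 0,\ s,\ 0$ |
| 19 | $0,4,3,3,6,4$ | $6,5,5,2,2,0$ | $0,\ s,\ -s,\ -4,\ -1,\ (s-3)/2$ |

The lemma leaves one ambiguity: for $p=19$ and $\xi=4$ it also allows the value $3$. In that case Frobenius would generate the maximal order of $\mathbb Q(\sqrt{-19})$. The only rational subgroup of order $19$ would then be $\ker\sqrt{-19}$. So $P$ would be fixed by $w$, contradicting $R(4)\ne0$.

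Formula (3), with $a_0=1$, now gives $a$.

All the traces (3) lie in $\mathcal O_M$, so $P\in\mathcal O_M[T]$. Write $AR^3=\sum m_ix^i$ over $\mathbb F_7$. This polynomial has degree less than $18$. Summing the second congruence of Lemma 4 over $\mathbb F_7$ and $\mathbb F_{49}$ gives the Hasse–Witt congruence
$$\operatorname{tr}_{\mathcal O}F^n\equiv\operatorname{tr}W^n\pmod{\bar{\mathfrak q}}\quad(n=1,2),\qquad W=\begin{pmatrix}m_6&m_5\\ m_{13}&m_{12}\end{pmatrix}.$$
For $p=13,17,19$ the matrix $W$ is respectively
$$\begin{pmatrix}3&1\\6&6\end{pmatrix},\qquad\begin{pmatrix}1&6\\3&3\end{pmatrix},\qquad\begin{pmatrix}3&6\\2&1\end{pmatrix}.$$
Hence $b\equiv\det W\equiv5,6,5\pmod{\bar{\mathfrak q}}$.

In particular $b$ is a unit at $\bar{\mathfrak q}$, and (2) gives $v_{\bar{\mathfrak q}}(\delta)=2-v_{\mathfrak q}(a)$. So $(\delta)=49\mathfrak q^2$ for $p=13$, and $(\delta)=7\mathfrak q^4$ for $p=17,19$. In the three cases we have $\mathfrak q^2=(6+s)$, $\mathfrak q^4=(32-9s)$ and $\mathfrak q=(\varpi)$. This determines $\delta$ up to sign, and the congruence for $b$ fixes the sign.

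For $q=5$, Lemma 4 gives $a_1=a_2=a_3=0$ and $a_4=(-1\pm s)/2$. So $a=-(1\pm s)/2$. ∎

### 5.4. Cubic fields

**Lemma 6.** *There is no cubic field unramified outside $\Sigma$ in which $7$ splits completely and, when $p=19$, $5$ also splits completely.*

*Proof.* Suppose there is one, and let $\mathbb Q(\sqrt d)$ be its quadratic resolvent, with $d=1$ in the cyclic case. The ramification and splitting conditions force
$$d\in\{1,2,-p,-2p\}\quad(p=13,17),\qquad d\in\{1,-19,-6,114\}\quad(p=19).$$

*The cyclic case.* For $p=17$ there is no cyclic cubic field unramified outside $\Sigma$. For $p=13$ the conductor is $13$, and $7$ is not a cube modulo $13$. For $p=19$ the conductor divides $9\cdot19$. Here $7$ is a cube modulo $19$ but not modulo $9$, and $5$ is not a cube modulo $19$. So $5$ and $7$ generate $(\mathbb Z/171)^\times$ modulo cubes.

*The non-cyclic case.* By Hasse [Has], the Galois closure lies in the ring class field of $\mathbb Q(\sqrt d)$ of some conductor $n$ supported on $\Sigma$. Moreover $n$ is a divisor of $9$ times distinct primes $v\ne3$, each either split with $v\equiv1$ or inert with $v\equiv-1\pmod3$. It suffices to show that the primes above $7$, and above $5$ when $p=19$, generate the ring class group modulo cubes.

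For $p=13,17$ these conditions give $n=1$. The class numbers for $d=2,-13,-17,-34$ are $1,2,4,4$, all prime to $3$. For $d=-26$ the class number is $6$. The cubes are the classes of $x^2+26y^2$ and $2x^2+13y^2$, and neither form represents $7$.

For $p=19$, put $C=(\mathcal O_d/9)^\times/(\mathbb Z/9)^\times$, where $\mathcal O_d$ is the maximal order.

* Let $d=-19$. Then $n\mid18$, and the ring class group of conductor $18$ is $\mathbb F_4^\times\times C$, with $|C|=12$. The element $\mu=(1+\sqrt{-19})/2$ has norm $5$ and generates $\mathbb F_4^\times$. It is a cube in $C$, since $\mu^4=20-9\mu$. The element $1+\mu$ has norm $7$, and $(1+\mu)^2=3\mu-4$ has order $3$ in $C$.
* Let $d=-6$. The class number is $2$ and $n\mid9$. The element $1+\sqrt{-6}$ has norm $7$ and generates $C$, which has order $9$.
* Let $d=114$. The class number is $2$ and $n\mid9$. The group $C$ has order $9$. It is generated by the unit $1025+96\sqrt{114}$ and the element $11+\sqrt{114}$ of norm $7$. ∎

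### 5.5. The image is large

Let $\Gamma\subset S$ be the projective image of $\rho$. We use the following observation.

> (†) An abelian extension of $M$ of degree prime to $6$, contained in the field cut out by $\rho$, is unramified outside $\ell$.

Indeed, the local unit groups above $2$ and $3$ are pro-$\{2,3\}$ groups. At $p$ the ramification is tame by Lemma 3, and $p-1\in\{12,16,18\}$.

We exclude the three types of Lemma 1 in turn.

**Type 1.** Suppose $\rho$ is reducible. Then it has a non-degenerate one-dimensional subquotient, given by a character $\psi:G_M\to\mu_{\ell+1}$.

By Lemma 3, $\psi|_{I_\ell}=\theta_2^{e_0+e_1\ell}$ with $|e_i|\le1$. The relation $\psi^{\ell+1}=1$ forces $e_0+e_1=0$. By (†), $\psi^2$ is unramified outside $\ell$. Class field theory then gives $e\in\{0,\pm1\}$ such that
$$\psi((\gamma))^2=(\gamma/\bar\gamma)^{2e}\qquad\text{for all }\gamma\in M^\times\text{ prime to }6p\ell .$$

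By $(*)$ we have $\sqrt2\in\mathbb F_\ell$. For $p=13,17,19$ respectively, define $\beta\in k$ by
$$\beta=6+s,\qquad \beta=(9-s)/\sqrt2,\qquad \beta=\varpi^2 .$$
In each case $\beta\bar\beta=49$, and $\beta^2$ is the reduction of a generator of $\mathfrak q^4$. So $\psi(\mathfrak q)^8=(\beta/7)^{8e}$ in $\mu_{\ell+1}$. Since $\gcd(8,\ell+1)=2$, we get $\psi(\mathfrak q)=\pm(\beta/7)^e$.

Thus $P$ has a root in $\{\pm7,\pm\beta,\pm\bar\beta\}$. By Proposition 5, the values of $P$ there are:

| | $p=13$ | $p=17$ | $p=19$ |
|---|---|---|---|
| $P(7)$ | $7(13+s)$ | $14(17+9s)$ | $-7s\beta$ |
| $P(-7)$ | $105(1-s)$ | $-98(9-s)$ | $91\beta$ |
| $P(\beta)$ | $4\beta^2$ | $\sqrt2\beta^2(7-\beta)$ | $2s\varpi^5$ |
| $P(-\beta)$ | $-6s\beta^2$ | $-\sqrt2\beta^2(7+\beta)$ | $-4\varpi^5$ |
| $P(\bar\beta)$ | $-54\bar\beta$ | $\sqrt2(190+81s)-441+77s$ | $52s\bar\varpi$ |
| $P(-\bar\beta)$ | $8s\bar\beta$ | $-\sqrt2(190+81s)-441+77s$ | $184\bar\varpi$ |

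Recall that $1,s$ is an $\mathbb F_\ell$-basis of $k$ and that $\ell\ge193$. So only the last two entries for $p=17$ could vanish. That would force $\ell\mid2\cdot81^2-77^2=7193$. But $7193$ is a prime congruent to $2$ modulo $3$, contrary to $(*)$. Hence $\rho$ is irreducible.

**Type 2.** Suppose $\Gamma$ lies in the normaliser of one of the two tori $\mathcal T$ of Lemma 1.

First suppose $\Gamma\subset C_{\ell^2-\ell+1}$. This order is prime to $6\ell(\ell^2-1)$. By (†) and local class field theory at $\ell$, the corresponding extension of $M$ is everywhere unramified. The class number of $M$ is $2$, $4$ or $1$, so $\Gamma=1$. This contradicts irreducibility.

Irreducibility now implies that $\Gamma/(\Gamma\cap\mathcal T)$ is $C_3$ or $S_3$. The group $\Gamma\cap\mathcal T$ is the largest normal subgroup of $\Gamma$ of order prime to $3$, so it is characteristic. Its fixed field $K'$ is therefore Galois over $\mathbb Q$, of degree $6$ or $12$. The fixed field of a Sylow $2$-subgroup is a cubic subfield of $K'$.

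We claim that $K'$ is unramified at $\ell$. The image of $I_\ell$ has order prime to $\ell$, so it is cyclic. If a generator lay outside $\mathcal T$, two of the inertia characters would have a ratio of order $2$ or $3$. By Lemma 3, this ratio is $\theta_n^e$ for some $n$ and some $e$ with $|e|\le2(\ell^n-1)/(\ell-1)$. Then $\ell^n-1$ divides $6e$, which forces $e=0$. This contradiction proves the claim.

A unitary matrix whose projective image lies in the normaliser, but outside $\mathcal T$, has trace of norm $0$ or $1$. By Proposition 5, $a\bar a\not\equiv0,q^2\pmod\ell$. So $7$ splits completely in $K'$, and so does $5$ when $p=19$. This contradicts Lemma 6.

**Type 3.** Suppose $\Gamma\subset SO_3(\ell)$. Then $F$ acts as a scalar times a matrix with determinant $1$ and trace in $\mathbb F_\ell$. Hence $a^3\bar\delta\in\mathbb F_\ell$. But for $p=13,17,19$ respectively,
$$a^3\bar\delta=392(433-64s),\qquad-7^4(11+2s),\qquad 7^4(17+13s)/2,$$
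and none of these lies in $\mathbb F_\ell$.

So $\rho$ has large image. Together with §4 and Lemma 2, this proves Theorem A. ∎

## 6. Proof of Theorem B

The notation of §§3–5 is no longer in force. Enlarge $L$ to contain $\mathbb Q(\zeta_{168})$, and lift $\sigma$. By [CG], we may assume that the primes with Frobenius class $\sigma$ satisfy $(*)$.

### Step 1. A self-dual form

Let $E_0$ be an elliptic curve of conductor $11$. It has no complex multiplication, so its ordinary primes have density one. Choose an ordinary prime $p>11$, unramified in $L$, with Frobenius class $\sigma$. Then choose an ordinary prime $r\equiv3\pmod4$, $r>11$, such that $p$ is inert and $11$ splits in $M=\mathbb Q(\sqrt{-r})$. Let $O=\mathcal O_M\otimes\mathbb Z_p$.

Let $G/\mathbb Q$ be the definite unitary group of the form $\sum_{i=1}^3x_i\bar x_i$ on $\mathcal O_M^3$. Let $g\mapsto\bar g$ be entrywise conjugation.

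For $v=11$ and $v=p$, choose a basis of $\mathbb Z_v^3$ in which the form is antidiagonal. Let $K_v$ be the Iwahori subgroup of matrices that are upper triangular modulo $v$. Put $K_v=G(\mathbb Z_v)$ at all other primes. Then $K=\prod K_v$ is stable under conjugation.

Let $\mathbb T$ be the spherical Hecke algebra over $\mathbb Z$ away from $11pr$. Conjugation induces an involution $T\mapsto T^c$ of $\mathbb T$.

For $n\ge0$, let $S_n$ be the $O$-module of functions
$$h:G(\mathbb Q)\backslash G(\mathbb A_f)\to\mathrm{Sym}^nO^3,\qquad h(g\kappa)=\kappa_p^{-1}h(g)\quad(\kappa\in K).$$
Let $U$ be the Hecke operator of $d=\mathrm{diag}(p,1,p^{-1})$, normalised so that $d$ acts on the coefficients by $p^nd$. Let $S_n^{\rm ord}$ be the largest summand of $S_n$ on which $U$ is invertible.

Let $\Pi_0$ be the base change to $M$ of the Gelbart–Jacquet adjoint lift of $E_0$. It is cuspidal, self-dual, invariant under conjugation, and Steinberg above $11$. By Rogawski [Ro, Chapters 12–14], it descends to a stable packet of $G$ with trivial archimedean component. Each member occurs with multiplicity one, and no other automorphic representation has the same unramified eigenvalues. These eigenvalues define $\lambda_0:\mathbb T\to\mathbb Z$, and $\lambda_0(T^c)=\lambda_0(T)$.

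At $v=p$ and $v=r$, the ratio $\alpha_v/\beta_v$ of the Frobenius eigenvalues of $E_0$ has absolute value one and is not a root of unity. So the local packet is a single irreducible principal series, induced from an unramified character.

It follows that at each $v\ne p$ the local packet contributes exactly one $K_v$-fixed line. At $r$ this uses that $K_r$ is special. At $p$ the packet contributes a plane, on which $U$ has eigenvalues
$$p^2(\alpha_p/\beta_p)^{\pm2}=\alpha_p^4,\ \beta_p^4 .$$
Exactly one of these is a unit. Hence **$\lambda_0$ occurs in $S_0^{\rm ord}$ with multiplicity one.**

### Step 2. Changing the weight

Let $n=(p^2-1)p^{m-1}$. Hida's argument [Hi] gives a $\mathbb T$-equivariant isomorphism
$$S_n^{\rm ord}/p^m\cong S_0^{\rm ord}/p^m. \tag{4}$$
We recall it, since $p$ is inert here.

The groups $G(\mathbb Q)\cap gKg^{-1}$ are finite subgroups of $GL_6(\mathbb Q)$, so their orders are prime to $p$. Forming spaces of forms is therefore exact in the coefficients.

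Let $I_j\subset K_p$ consist of the matrices that are upper triangular modulo $p^j$. For $j\ge2$, the operator $U$ maps forms of level $I_j$ to forms of level $I_{j-1}$. So the ordinary parts at levels $I_m$ and $K_p$ agree.

Taking the coefficient of $e_3^n$ gives a surjection $\mathrm{Sym}^n(O/p^m)^3\to O/p^m$. It is $I_m$-invariant, because $n$ kills $(O/p^m)^\times$. The operator $p^nd$ acts as $1$ on the quotient and is divisible by $p$ on the kernel. So the surjection induces an isomorphism on ordinary parts, which proves (4).

The algebra $\mathbb T$ acts semisimply on $S_0[1/p]$, and $\lambda_0$ is rational. Choose $T_1\in\mathbb T$ with $\lambda_0(T_1)\ne0$ that kills every other eigensystem in $S_0$. Put $T_0=T_1T_1^c$ and $N=\lambda_0(T_0)\neq0$.

The characteristic polynomial of $T_0$ on $S_0^{\rm ord}$ is $Y^{j-1}(Y-N)$, where $j$ is the rank. Take $m>j\,v_p(N)$. By (4) and the Newton polygon, $T_0$ has exactly one eigenvalue of valuation $v_p(N)$ on $S_n^{\rm ord}$, counted with multiplicity. Its eigenline is stable under $\mathbb T$, and so defines a character $\lambda:\mathbb T\to O$.

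Consider the semilinear involution of $S_n$ given by
$$(\Theta h)(g)=\overline{h(\bar g)} .$$
It commutes with $U$ and satisfies $\Theta T=T^c\Theta$. Since $T_0^c=T_0$, it preserves the distinguished eigenline. Therefore
$$\overline{\lambda(T)}=\lambda(T^c)\qquad(T\in\mathbb T), \tag{5}$$
where the bar is the Frobenius automorphism of $O$.

### Step 3. Galois representations

Let $\pi$ be the automorphic representation of $G$ that contributes this eigenline. The $\lambda$-eigenspace of $S_n^{\rm ord}$ has rank one, so $\pi_{11}$ has a one-dimensional space of Iwahori-fixed vectors. It is thus a twist of either the trivial or the Steinberg representation. In the first case $\pi$ would be one-dimensional, by strong approximation. This is impossible for $n>0$.

So the base change of $\pi$ to $GL_3/M$ is cuspidal [Ro], and it is a twist of Steinberg above $11$. By the results of Harris–Taylor and Taylor–Yoshida [TY], there is a compatible system of semisimple representations $r_{\mathfrak l}:G_M\to GL_3(\bar{\mathbb Q}_\ell)$ which, after a Tate twist, has the following properties.

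* $r_{\mathfrak l}^c\cong r_{\mathfrak l}^\vee$.
* At almost all split primes $\mathfrak v\mid v$, the coefficients of the Frobenius polynomial are the values $\lambda(T_{\mathfrak v,i})$, up to signs and powers of $v$. Here the $T_{\mathfrak v,i}$ are the standard Hecke operators, and $T_{\mathfrak v,i}^c=T_{\bar{\mathfrak v},i}$.
* The Hodge–Tate weights are $\pm\{n+1,0,-1\}$.
* For $\ell\ne11$, the image contains a regular unipotent element.

By the last property, the derived group of the connected monodromy group is $SO_3$ or $SL_3$. If it were $SO_3$, the Hodge–Tate weights would be in arithmetic progression, and they are not. So $\mathrm{Ad}^0r_{\mathfrak l}$ is absolutely irreducible.

In a compatible system of absolutely irreducible representations, the reductions are absolutely irreducible at all places above a density one set of primes [PSW, §1.1]. Let $\mathcal L$ be such a set for the system $\mathrm{Ad}^0r_{\mathfrak l}$.

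### Step 4. Choosing $\ell$

The space $S_n[1/p]$ has a $\mathbb T$-stable $M$-structure. So $E=\mathbb Q(\lambda(\mathbb T))\subset O[1/p]$ is a number field.

Let $\tilde L\subset\bar{\mathbb Q}_p$ be the Galois closure of $LEM$ over $\mathbb Q$. Let $\varphi\in\mathrm{Gal}(\tilde L/\mathbb Q)$ be the restriction of a Frobenius lift at $p$. Then $\varphi|_L$ is conjugate to $\sigma$, and (5) says that $\varphi(\lambda(T))=\lambda(T^c)$.

By Chebotarev's theorem, the primes $\ell\in\mathcal L$ having a place $\mathfrak l$ in $\tilde L$ with Frobenius $\varphi$ form a set of positive density. Fix such a pair, and let $\rho$ be the reduction of $r_{\mathfrak l}$. Write $\rho^{(\ell)}$ for its twist by the $\ell$-th power map on coefficients. Comparing Frobenius polynomials gives
$$\rho^{(\ell)}\cong\rho^c\cong\rho^\vee .$$

So the absolutely irreducible representation $\rho$ is defined over $\mathbb F_{\ell^2}$ and preserves a non-degenerate sesquilinear form. By Schur's lemma, this form can be scaled to be hermitian. Thus $\rho$ takes values in $GU_3(\ell)$.

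Each subgroup listed in Lemma 1 acts reducibly on $\mathfrak{sl}_3(\bar{\mathbb F}_\ell)$, whereas $\mathrm{Ad}^0\rho$ is absolutely irreducible. So $\rho$ has large image. Lemma 2 now shows that $\Gamma U_3(\ell)$ is a Galois group over $\mathbb Q$. ∎
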